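\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean curvature flow of noncompact Cauchy hypersurfaces]
{Avoidance and uniqueness for the mean curvature flow of noncompact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed mean curvature flow of Ecker and Huisken in a globally hyperbolic spacetime whose Cauchy hypersurfaces need not be compact. Assuming only a lower bound on the timelike Ricci curvature, we show that flows of Cauchy hypersurfaces satisfy the avoidance principle and are determined by their initial data. No completeness, curvature bound, gradient bound or asymptotic condition is imposed on the hypersurfaces. Under the timelike convergence condition we also obtain sharp mean curvature bounds, mean convexity of ancient flows and solitons, and the sharp rate of convergence to a hypersurface of constant mean curvature. The proofs rest on a Lorentzian version of the Omori--Yau maximum principle.
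\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,\bar g)$ be a smooth globally hyperbolic spacetime of dimension $n+1\geq2$ such that, for some $k\in\R$,
\begin{equation}\label{ric}
\Ric(\xi,\xi)\geq-nk\quad\text{for every unit timelike vector $\xi$.}
\end{equation}
The case $k=0$ is the timelike convergence condition. Every vacuum spacetime, with any cosmological constant, satisfies \eqref{ric} for some $k$. By a \emph{Cauchy hypersurface} we mean a smooth spacelike hypersurface which meets every inextendible causal curve exactly once. We denote its future unit normal by $\nu$ and its mean curvature by $H=\dv\nu$.

In order to construct slices of prescribed mean curvature $\cH$, Ecker and Huisken \cite{EH} introduced the evolution
\begin{equation}\label{flow}
\Big(\frac{\partial F}{\partial t}\Big)^{\perp}=(H-\cH)\,\nu .
\end{equation}
They treated compact Cauchy hypersurfaces, with $k=0$ and $\cH$ monotone; see also Gerhardt \cite{G}. Throughout this paper $\cH$ is smooth, bounded and nondecreasing along future timelike curves, the main case being a constant $c$. A \emph{flow} is a smooth family $\Sigma_t$, $0\leq t<T\leq\infty$, of Cauchy hypersurfaces satisfying \eqref{flow}.

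Noncompact solutions have been studied in special backgrounds: by Ecker in asymptotically flat spacetimes \cite{E93} and in Minkowski space \cite{E97}, and by Gentile and Vertman \cite{GV} in warped products of bounded geometry. In Minkowski space, Aarons \cite{A} found that the long time behavior of \eqref{flow} leads to downward translating solitons. These are the entire graphs with
\begin{equation}\label{sol}
H=\dv\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big)=c-\frac1{\sqrt{1-|Du|^2}},\qquad c>1 .
\end{equation}
Spruck and Xiao proved the following.

\begin{theorem}[\cite{SX}]\label{thSX}
Let $u$ be an entire solution of \eqref{sol} with $\sup|Du|<1$. Then $H\geq0$, and the graph of $u$ is convex with bounded second fundamental form.
\end{theorem}

Their proof uses the Omori--Yau maximum principle \cite{O,Y}, the usual substitute for compactness in this subject. In a curved spacetime this tool is not available. A Cauchy hypersurface need not be complete. Moreover, the Gauss equation expresses its Ricci curvature through sectional curvatures of $M$, which \eqref{ric} does not control. For this reason the principle, or enough bounded geometry to imply it, is commonly made a hypothesis, as in \cite{AHP,GV}.

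This leaves a basic question about \eqref{flow} in a spatially open universe. Is the flow determined by its initial hypersurface, or can it be influenced from spatial infinity? Our main result shows that no condition at infinity is needed. Let $d(p,q)$ be the Lorentzian distance, which vanishes unless $q\in I^+(p)$, and put
\[d(A,B)=\sup\{d(p,q):p\in A,\ q\in B\}.\]
For a Cauchy hypersurface $A$, we have $d(A,B)=0$ exactly when $B\subset J^-(A)$.

\begin{theorem}\label{thA}
Assume \eqref{ric}. Any two flows $\Sigma_t$, $\Sigma'_t$ with the same $\cH$ satisfy
\begin{equation}\label{contr}
d(\Sigma_t,\Sigma'_t)\leq e^{nkt}\,d(\Sigma_0,\Sigma'_0),\qquad 0\leq t<T .
\end{equation}
In particular, if $\Sigma'_0\subset J^-(\Sigma_0)$ then $\Sigma'_t\subset J^-(\Sigma_t)$ for all $t$, and two flows with the same initial hypersurface coincide.
\end{theorem}

Thus for $k=0$ the flow does not expand the Hausdorff type distance between Cauchy hypersurfaces (for which see \cite{LP}). The hypothesis \eqref{ric} is also necessary if \eqref{contr} is to hold in all globally hyperbolic open subsets of $M$; see Remark \ref{rem}. Hyperboloidal slices, and slices of asymptotically anti-de Sitter spacetimes, are covered whenever they share a domain of dependence, since we may take that domain to be $M$.

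Our second result says that the mean curvature behaves as it would on a compact hypersurface.

\begin{theorem}\label{thB}
Let $k=0$ and $\cH=c$. Let $\Sigma_t$ be a flow with $H_-\leq H\leq H_+$ on $\Sigma_0$, where $-\infty\leq H_-\leq c\leq H_+\leq\infty$. Then $\theta_-(t)\leq H\leq\theta_+(t)$ on $\Sigma_t$, where
\begin{equation}\label{ode}
\theta_\pm'=-\frac1n\,\theta_\pm^2\,(\theta_\pm-c),\qquad \theta_\pm(0^+)=H_\pm .
\end{equation}
In particular, if $c=0$, every flow satisfies $H^2\leq n/(2t)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k=0$ and $\cH=c\geq0$. Then $0\leq H\leq c$ on every flow defined for $-\infty<t<T$. The same holds on every Cauchy hypersurface with $H=c+\bar g(K,\nu)$, where $K$ is a complete Killing field. In particular, in Theorem \ref{thSX} it suffices to assume that $|Du|<1$ pointwise and that $|x|-|u(x)|\to\infty$ as $|x|\to\infty$.
\end{corollary}

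\begin{theorem}\label{thC}
Let $k=0$ and $\cH=c>0$, and let $\Sigma$ be a Cauchy hypersurface with $H=c$. Let $\Sigma_t$ be a flow with $d(\Sigma,\Sigma_0)<\infty$; this holds, for instance, if $\inf_{\Sigma_0}H>0$. Then
\[d(\Sigma,\Sigma_t)+d(\Sigma_t,\Sigma)\leq Ce^{-c^2t/n},\qquad 0\leq t<T,\]
where $C$ depends only on $n$, $c$ and $d(\Sigma,\Sigma_0)$.
\end{theorem}

For stationary flows, Theorem \ref{thC} reduces to the uniqueness of $\Sigma$; compare Brill and Flaherty \cite{BF} in the compact case, and Bonsante, Seppi and Smillie \cite{BSS} in Minkowski space. Concentric hyperboloids inside a Minkowski light cone show that Theorem \ref{thB} and the rate in Theorem \ref{thC} are sharp. The Cauchy condition cannot be dropped: the entire graphs $u=t+\log\cosh x_1$ solve \eqref{flow} with $\cH=0$ and have $H=\cosh x_1$. We do not discuss the existence of flows. The theorems apply to every flow for as long as it exists.

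The difficulty in all these results is that $d(A,B)$ need not be attained. We will show that the second variation inequality nevertheless holds along a maximizing sequence. The proof compares two estimates for volume growth in spacetime, in the spirit of the Riemannian volume tests for stochastic completeness \cite{Gr}.

The paper is organized as follows. In Section \ref{sec2} we collect the consequences of \eqref{ric} for distance functions. In Section \ref{sec3} we state the maximum principle and find sets of polynomial volume growth. In Section \ref{sec4} we show that there would be no such sets if the maximum principle failed. In Section \ref{sec5} we prove Theorem \ref{thA}, and in Section \ref{sec6} we prove the remaining results.

\section{The Ricci bound controls distance functions}\label{sec2}

We write $N=n+1$ and $k_+=\max(k,0)$. The relations $x\leq y$ and $x\ll y$ mean $y\in J^+(x)$ and $y\in I^+(x)$. Integrals over subsets of $M$, and the measure $|E|$, refer to spacetime volume. It is convenient to put
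\[X\cdot Y=-\bar g(X,Y),\qquad D\varphi\cdot X=X\varphi,\qquad \Box\varphi=\dv D\varphi .\]
Thus $X\cdot Y\geq1$ for future unit timelike vectors.

We use the following standard facts; see \cite{BEE}, \cite[Section 3]{Mc} and \cite{TG}. For compact $K,K'$ and a Cauchy hypersurface $\Sigma$, the sets $J^\pm(K)$ are closed, and $J^+(K)\cap J^-(K')$ and $J^+(K)\cap J^-(\Sigma)$ are compact. The function $d$ is continuous, is realized by geodesics, and satisfies the reverse triangle inequality. It is locally semiconvex where it is positive. The function $d_p=d(p,\cdot)$ is smooth on $I^+(p)$ outside the cut locus, which is relatively closed and has measure zero, and there
\begin{equation}\label{box}
\Box d_p\leq \frac n{d_p}+nk_+d_p .
\end{equation}
For such a point $y$ and $0<\lambda<1$, let $\Gamma_\lambda(y)$ be the point at distance $\lambda d_p(y)$ from $p$ on the maximizing geodesic to $y$. The map $\Gamma_\lambda$ is injective, and integrating \eqref{box} along the geodesic gives
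\begin{equation}\label{mcp}
\operatorname{Jac}\Gamma_\lambda(y)\geq\lambda^Ne^{-nk_+d_p(y)^2/2}.
\end{equation}

\begin{definition}
Let $\cO\subset M$ be open and $\delta>0$. A function $w$ on $\cO$ is a \emph{forward distance function of range $\delta$} if on every relatively compact open subset of $\cO$ it has the form
\[w(x)=\max_{(p,v)\in K}\,[\,v+d(p,x)\,],\qquad K\subset M\times\R\ \text{compact},\]
with $d(p,x)\geq\delta$ for every pair attaining the maximum. A maximizing geodesic from such a point $p$ to $x$ is a \emph{characteristic} of $w$ at $x$. \emph{Backward} distance functions are defined in the same way by $w(x)=\min\,[\,v-d(x,q)\,]$. Their characteristics run from $x$ to $q$.
\end{definition}

In both cases the reverse triangle inequality gives $w(y)-w(x)\geq d(x,y)$ for $x\leq y$ in $\cO$, with equality along characteristics. Hence a characteristic restricts to a characteristic at each of its interior points in $\cO$.

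\begin{lemma}\label{lemD}
Let $w$ be a forward distance function of range $\delta$ on $\cO$. There is $C=C(n,k,\delta)$ such that the following hold.
\begin{enumerate}
\item[(a)] $w$ is locally semiconvex. Where it is differentiable, $Dw$ is the future unit tangent of every characteristic.
\item[(b)] For $0\leq\sigma\leq\delta/2$, the almost everywhere defined map $\Phi^w_\sigma(x)=\exp_x(-\sigma Dw)$ satisfies
\[\int_{\cO}\varphi\circ\Phi^w_\sigma\leq e^{C\sigma}\int_M\varphi\qquad\text{for all Borel $\varphi\geq0$.}\]
\item[(c)] $\Box w\leq C$ weakly. That is, $-\int Dw\cdot D\varphi\leq C\int\varphi$ for all Lipschitz $\varphi\geq0$ with compact support in $\cO$.
\end{enumerate}
For a backward distance function the same holds with semiconcavity, with $\Phi^w_\sigma(x)=\exp_x(\sigma Dw)$, and with $\Box w\geq-C$.
\end{lemma}

\begin{proof}
Work on a relatively compact open subset of $\cO$. By compactness, pairs which nearly attain the maximum have $d(p,x)\geq3\delta/4$. So $w$ is locally a maximum of uniformly semiconvex functions. If $x'$ lies slightly before $x$ on a characteristic, then $w(x')+d(x',\cdot)$ is smooth near $x$ and touches $w$ from below at $x$. This proves (a).

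For (b), approximate $K$ by finite subsets. The corresponding functions converge uniformly to $w$, eventually have range $3\delta/4$, and are uniformly semiconvex. Their gradients therefore converge almost everywhere. By Fatou's lemma, applied to continuous $\varphi$, it suffices to treat finite $K$ and range $3\delta/4$.

Up to a null set, the domain then splits into finitely many pieces, on each of which $\Phi^w_\sigma$ is the backward flow of some $Dd_p$. By \eqref{box} its Jacobian is at least $e^{-C\sigma}$. It remains to check injectivity. Suppose $\Phi^w_\sigma(x)=\Phi^w_\sigma(x')=y$, with maximizing pairs $(p,v)$ and $(p',v')$, and say $v+d(p,y)\geq v'+d(p',y)$. Then the broken geodesic from $p$ through $y$ to $x'$ is maximizing. It has no corner, so $x=x'$.

For smooth $\varphi$, (c) follows by differentiating (b) at $\sigma=0$. The Lipschitz case follows by approximation.
\end{proof}

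By Alexandrov's theorem, $w$ is twice differentiable almost everywhere, and the pointwise value of $\Box w$ is the density of the absolutely continuous part of the measure $\Box w$. By (c), the singular part is nonpositive for a forward distance function and nonnegative for a backward one.

\begin{lemma}\label{lemS}
Let the forward distance function $w$ be twice differentiable at $x$, and let $\gamma:[0,l]\to M$ be a unit speed characteristic from $p$ to $x$. Suppose $A$ is a spacelike hypersurface through $p$ with $w\geq w(x)-l+d(A,\cdot)$ near $x$. Then for every $z\in C^1[0,l]$,
\[z(l)^2\,\Box w(x)\leq z(0)^2H_A(p)+n\int_0^l(z'^2+kz^2).\]
\end{lemma}

\begin{proof}
The geodesic $\gamma$ maximizes the distance from $A$, so it is normal to $A$. Let $e_1,\dots,e_n$ be a parallel orthonormal frame of $\dot\gamma^\perp$. Vary $\gamma$ with variation field $ze_i$, keeping the initial point on $A$ and moving the final point along a geodesic. By the second variation formula, the lengths $L_i$ satisfy
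\begin{equation}\label{sv}
-\sum_iL_i''(0)=z(0)^2H_A(p)+\int_0^l\big(nz'^2-z^2\Ric(\dot\gamma,\dot\gamma)\big).
\end{equation}
The hypothesis gives $z(l)^2\nabla^2w(e_i,e_i)\geq L_i''(0)$. Since $w$ is affine along $\gamma$, we have $\Box w(x)=-\sum_i\nabla^2w(e_i,e_i)$. Now use \eqref{ric}.
\end{proof}

We also record Hawking's estimate, which is the time reverse of \eqref{sv} with $z$ affine and $z(l)=0$. If $q$ maximizes $d(p,\cdot)$ on a spacelike hypersurface $B$ and $l=d(p,q)>0$, then
\begin{equation}\label{hawk}
H_B(q)\leq \frac nl+nk_+l .
\end{equation}
In particular, if $k=0$ and $B$ is a Cauchy hypersurface with $H\geq b>0$, then $d(\cdot,B)\leq n/b$.

\section{The Ricci bound implies polynomial growth}\label{sec3}

We now state the maximum principle. Let $P,Q\subset M\times\R$ be such that $P\cap(J^-(K)\times\R)$ and $Q\cap(J^+(K)\times\R)$ are compact for every compact $K\subset M$. Assume that $v\leq-\delta_0$ for all $(p,v)\in P$ and $v\geq\delta_0$ for all $(q,v)\in Q$, where $\delta_0>0$. Put
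\[f(x)=\sup_{(p,v)\in P}[\,v+d(p,x)\,],\qquad \tau(x)=\inf_{(q,v)\in Q}[\,v-d(x,q)\,].\]
The functions $\max(f,-\delta_0)$ and $\min(\tau,\delta_0)$ are continuous. So $\Omega_a=\{f>-a,\ \tau<a\}$ is open for $0<a\leq\delta_0$. If $a<\delta_0$, then $f$ is a forward and $\tau$ a backward distance function of range $\delta_0-a$ on $\Omega_a$.

\begin{theorem}\label{thM}
Assume \eqref{ric}. Suppose that $f\leq\tau$ on $\Omega_{\delta_0}$, and that $f$ and $\tau$ both tend to $0$ along some sequence of points. Then there are points $x_i$, at which $f$ and $\tau$ are twice differentiable, such that
\[f(x_i)\to0,\qquad\tau(x_i)\to0,\qquad\limsup_{i\to\infty}\Box(\tau-f)(x_i)\leq0 .\]
\end{theorem}

The proof occupies this section and the next. Suppose the conclusion is false. Then $\Box(\tau-f)\geq\e$ almost everywhere on $\Omega_\e$ for some $0<\e\leq\delta_0/4$. The singular part of $\Box(\tau-f)$ is nonnegative, so this also holds weakly. After multiplying all lengths and all the weights $v$ by $5/\e$, which changes $k$, we may assume that $\delta_0\geq20$ and
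\begin{equation}\label{contra}
h:=\tau-f\geq0,\qquad \Box h\geq c_0>0\quad\text{weakly on }\Omega:=\Omega_5 .
\end{equation}
The situation is unchanged if we reverse the time orientation and replace $(f,\tau)$ by $(-\tau,-f)$. The inequality for $\Box h$ will not be used until Section \ref{sec4}.

We note three properties. First, if $x\leq y$, $f(x)>-5$ and $\tau(y)<5$, then $x,y\in\Omega$ and
\begin{equation}\label{steep}
f(y)-f(x)\geq d(x,y),\qquad\tau(y)-\tau(x)\geq d(x,y).
\end{equation}
Second, for compact $E\subset\Omega$,
\begin{equation}\label{cpt}
J^-(E)\cap\{f\geq-4\}\ \text{ and }\ J^+(E)\cap\{\tau\leq4\}\ \text{ are compact in }\Omega .
\end{equation}
Indeed, the first set is closed and lies in $J^-(E)\cap J^+(K)$, where $K$ is the projection of $P\cap(J^-(E)\times\R)$. The second is similar. Third, for $0\leq\sigma\leq6$, the map $\Phi_\sigma=\Phi^f_\sigma$ satisfies
\begin{equation}\label{back}
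f\circ\Phi_\sigma=f-\sigma,\qquad\tau\circ\Phi_\sigma\leq\tau-\sigma,\qquad d(\Phi_\sigma x,x)=\sigma .
\end{equation}
By Lemma \ref{lemD}(b), if $\Phi_\sigma$ maps almost all of $E\subset\Omega$ into $E'$, then $|E|\leq C|E'|$.

For $0<\eta\leq1/4$ we consider two thin layers,
\[S^\pm_\eta=\{f\geq\pm3-\eta,\ \ \tau\leq\pm3+\eta\}.\]
The \emph{reach} of a compact subset $E$ of one of them is the compact set
\[\cR(E)=\begin{cases}\{f\geq-4,\ d(\cdot,E)\geq5\}&\text{if }E\subset S^+_\eta,\\
\{\tau\leq4,\ d(E,\cdot)\geq5\}&\text{if }E\subset S^-_\eta.\end{cases}\]
Define
\[m(\eta)=\inf\frac{|\cR(E)|}{|E|},\]
the infimum being over all compact $E$ of positive measure in $S^+_\eta$ or $S^-_\eta$. The function $m$ is nonincreasing. It is also finite: $\Omega_\eta$ is nonempty by hypothesis, and going back for time $3$ along a characteristic of $f$ from one of its points, we arrive at an interior point of $S^-_\eta$.

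\begin{proposition}\label{propU}
$m(\eta)\leq C\eta^{-4N}$ for $0<\eta\leq1/4$, where $C=C(n,k)$.
\end{proposition}

The idea is that any set in one layer produces a set in the other layer with a much better ratio. Fix a compact $E\subset S^+_\eta$ with $|E|>0$, and put $r=d(\cdot,E)$. For $0\leq a\leq1/4-\eta$ define
\[L_a=\{f\geq-3-\eta-a,\ \ r\geq6-a\}.\]
These sets are compact. By \eqref{steep}, and by \eqref{back} with $\sigma=6$,
\begin{equation}\label{lens}
L_a\subset S^-_{\eta+a}\cap\cR(E),\qquad |E|\leq C|L_0| .
\end{equation}

The next lemma is an isoperimetric inequality. Its proof is modeled on optimal transport (see \cite{Mc,CM} for the Lorentzian theory), though we need only a functional of Kantorovich dual type.

\begin{lemma}\label{lemI}
Let $a\geq0$, $s>0$, $\eta+a+2s\leq1/4$ and $\kappa=|L_{a+2s}|/|L_a|$. Then there is a compact $E'\subset L_a$ of positive measure with
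\[|\cR(E')|\leq C\kappa^{N+1}s^{-2N}|E'| .\]
\end{lemma}

\begin{proof}
Write $L=L_a$, $L'=L_{a+s}$ and $L''=L_{a+2s}$. Let $\cO$ be the open set obtained by making the inequalities defining $L''$ strict, so that $L'\subset\cO\subset L''$. Put
\[Y=J^+(L'')\cap\{3/2\leq\tau\leq4\},\qquad\omega(x,y)=\tau(y)-\tau(x)-d(x,y).\]
The set $Y$ is compact. On $L''\times Y$ we have $17/4\leq\tau(y)-\tau(x)\leq29/4$. Hence on this set
\begin{equation}\label{om}
\omega\geq0,\qquad d<8,\qquad\text{and}\quad d>1\ \text{ wherever }\ \omega\leq3 .
\end{equation}
For each $x\in L''$ there is $y\in Y$ with $\omega(x,y)=0$, found by following a characteristic of $\tau$ for time $6$.

\emph{Step 1: choice of $E'$.} Let $0<\lambda\leq1/16$, to be fixed later, and put $\Lambda=2e^{32nk_+}\lambda^{-N}$. For continuous $v:Y\to[0,3]$ define
\[v^*(x)=\min_{y\in Y}\,[\,v(y)+\omega(x,y)\,]\quad(x\in L''),\qquad\cJ(v)=\int_Yv-\Lambda\int_{L'}v^* .\]
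Then $0\leq v^*\leq3$. Replacing $v$ by the positive part of $\max_{x\in L''}[v^*(x)-\omega(x,\cdot)]$ does not increase $v$ and does not change $v^*$. The functions so obtained are equicontinuous, so $\cJ$ has a minimizer $v$. Since $\cJ(v)\leq\cJ(0)=0$, we have $\int_Yv\leq3\Lambda\kappa|L|$.

Let $E'=\{x\in L:v^*(x)=3\}$. If $y\in\cR(E')$, there is $x\in E'$ with $d(x,y)\geq5$. Then $y\in Y$ and $v(y)\geq3-\omega(x,y)\geq3/4$. Therefore
\begin{equation}\label{reach}
|\cR(E')|\leq4\Lambda\kappa|L| .
\end{equation}
It remains to choose $\lambda$ so that $E'$ fills at least half of $L$.

\emph{Step 2: characteristics from $L\setminus E'$ leave quickly.} By \eqref{om},
\[w=v^*+\tau=\min_{y\in Y}\,[\,v(y)+\tau(y)-d(\cdot,y)\,]\]
is a backward distance function of range $1$ on $\cO$. We claim that at each $x\in L\setminus E'$ some characteristic of $w$ reaches $\{r\leq6-a-s\}$ within time $8\lambda$.

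For $0<\e<3-v^*(x)$, consider the competitor
\[v_\e=\max\big(v,\ v^*(x)+\e-\omega(x,\cdot)\big),\]
and put $e=v_\e-v$. The set $\{e>0\}$ is nonempty and open in $Y$, and it lies in $I^+(x)$ by \eqref{om}. Since $\tau$ increases strictly along timelike curves, this set has positive measure.

Let $\Gamma_\lambda$ be the contraction toward $x$ from \eqref{mcp}. Suppose that $e(y)>0$ and $x'=\Gamma_\lambda(y)\in L'$. A point $y'$ realizing $v_\e^*(x')$ satisfies $x'\ll y'$ by \eqref{om}. Hence $\omega(x,y')\leq\omega(x,x')+\omega(x',y')$, and
\[v_\e^*(x')=v_\e(y')+\omega(x',y')\geq v^*(x)+\e-\omega(x,x').\]
On the other hand,
\[v^*(x')\leq v(y)+\omega(x',y)=v(y)+\omega(x,y)-\omega(x,x').\]
Subtracting, $(v_\e^*-v^*)(x')\geq e(y)$. Also $v_\e^*\geq v^*$ everywhere. If $\Gamma_\lambda$ mapped almost all of $\{e>0\}$ into $L'$, then \eqref{mcp} and the choice of $\Lambda$ would give
\[\cJ(v_\e)-\cJ(v)\leq\int_Ye-2\int_Ye<0,\]
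which is impossible.

So there is $y_\e$ with $v(y_\e)+\omega(x,y_\e)<v^*(x)+\e$ and $\Gamma_\lambda(y_\e)\notin L'$. Since $f$ increases toward the future, this means $r(\Gamma_\lambda(y_\e))<6-a-s$. Let $\e\to0$ and pass to limits of $y_\e$ and $\Gamma_\lambda(y_\e)$. As $d<8$, the claim follows.

\emph{Step 3: few characteristics can leave quickly.} The function $-r$ is a backward distance function of range $5$ on $\cO$. Put $V=Dw$ and $X=-Dr$. For almost every $x\in L\setminus E'$, Step 2 shows that $r$ falls by at least $s$ along the part of the curve $\Phi^w_\sigma(x)$, $0\leq\sigma\leq8\lambda$, which lies in $L'$. By Lemma \ref{lemD}(b), for almost every $(x,\sigma)$ with $\Phi^w_\sigma(x)\in L'$, both $w$ and $r$ are differentiable at that point, and then $r$ falls at the rate $V\cdot X$. Integrating in $x$ and using Lemma \ref{lemD}(b) again, we get
\[s\,|L\setminus E'|\leq C\lambda\int_{L'}V\cdot X .\]

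We now read $V\cdot X$ as the derivative of $w$ along $X$. (This exchange of roles underlies the notion of infinitesimal Minkowskianity in \cite{Oct}.) Take $\rho=\zeta_1(f)\zeta_2(r)$, equal to $1$ on $L'$ and supported in $L_{a+3s/2}$. Here $\zeta_1,\zeta_2$ are smooth and nondecreasing, with values in $[0,1]$, and $\zeta_2'\leq C/s$. Since $Xf\geq0$ and $Xr=-1$, we have $X\rho\geq-C/s$. Also $0\leq w+4\leq5$ on $L''$. By Lemma \ref{lemD}(c),
\[\int_{L'}V\cdot X\leq\int\rho\,Xw=\int X\big(\rho(w+4)\big)-\int(w+4)X\rho\leq\frac Cs|L''| .\]
Thus $|L\setminus E'|\leq C_1\lambda s^{-2}\kappa|L|$ with $C_1=C_1(n,k)\geq1$. Choose $\lambda=s^2/(2C_1\kappa)$. Then $|E'|\geq|L|/2$, and \eqref{reach} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propU}]
Let $\e>0$ and $\eta+\e\leq1/4$. Divide $[0,\e]$ into $2N+2$ intervals $[a,a+2s]$ of equal length. By \eqref{lens}, one of them has $\kappa^{2N+2}\leq C|\cR(E)|/|E|$. Apply Lemma \ref{lemI} to this interval. Sets $E\subset S^-_\eta$ are handled by time reversal. Taking the infimum over $E$, we obtain
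\[m(\eta+\e)\leq C\e^{-2N}m(\eta)^{1/2}.\]
For $\eta_i=(1+2^{-i})\eta/2$ this reads
\[m(\eta_i)\leq C(2^{i+2}/\eta)^{2N}m(\eta_{i+1})^{1/2}.\]
Since $m(\eta_i)\leq m(\eta/2)<\infty$ for all $i$, iteration gives $m(\eta)\leq C\eta^{-4N}$.
\end{proof}

\section{Failure of the maximum principle implies superpolynomial growth}\label{sec4}

We now use the inequality $\Box h\geq c_0$. The usual cutoff argument does not apply, because there is no bound on the hyperbolic angles between the gradients involved. We will use a cutoff for which every term containing such an angle either has a good sign or is a derivative.

\begin{lemma}\label{lemE}
Let $0<\eta,\delta\leq1/32$, let $E\subset\{|f-3|\leq\delta,\ h\leq\eta\}$ be compact, and put
\[E^\sharp=J^-(E)\cap\{|f-3|\leq8\delta,\ h\leq2\eta\}.\]
Then $|E|\leq C\eta\,|E^\sharp|$, where $C=C(n,k,c_0,\delta)$.
\end{lemma}

\begin{proof}
Put
\[O=\{f=3-4\delta\}\setminus I^-(E),\qquad w=3-4\delta+d(O,\cdot),\qquad\chi=f-w,\]
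with $d(\emptyset,\cdot)=0$. As in \eqref{cpt}, $O\cap J^-(K)$ is compact for compact $K$. So $w$ is continuous, and it is a forward distance function of range $\delta$ on
\[\cO=\Omega\cap\{f>3-2\delta,\ \chi<\delta\}.\]
On $E$ we have $d(O,\cdot)=0$, and hence $\chi\geq3\delta$.

Consider the set
\[F=\{|f-3|<2\delta,\ h\leq2\eta,\ \chi>0\}.\]
A characteristic of $f$ at $x\in F$ crosses the level $f=3-4\delta$. If it did so in $O$, we would have $w(x)\geq f(x)$. So it crosses that level in $I^-(E)$. By \eqref{cpt}, $F$ is therefore relatively compact in $\Omega$. By \eqref{back}, $\Phi_{6\delta}$ maps almost all of $F$ into $E^\sharp$. Thus $|F|\leq C|E^\sharp|$, and it suffices to prove $|E|\leq C\eta|F|$.

Choose three smooth functions of one variable:
\begin{itemize}
\item $\zeta\geq0$, supported in $(3-2\delta,3+2\delta)$ and equal to $1$ on $[3-\delta,3+\delta]$;
\item $\Psi$ nondecreasing, equal to $0$ on $(-\infty,\delta/4]$ and to $1$ on $[\delta/2,\infty)$;
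\item $G$ convex, with $G'=-1$ on $[0,\eta]$ and $G=0$ on $[2\eta,\infty)$.
\end{itemize}
The first two depend only on $\delta$. We write $\zeta,\zeta'$ for $\zeta(f),\zeta'(f)$, and put
\[\psi=\Psi(\chi),\qquad\beta=\Psi'(\chi),\qquad\phi=G(h).\]
Then $0\leq\phi\leq2\eta$. The three test functions used below are Lipschitz, have compact support, and vanish outside $F$. The one containing $\beta$ is supported in $\cO$.

Let $U=Df$ and $W=D\tau$, and on $\cO$ let $V=Dw$. These are future unit timelike vectors, so almost everywhere on $\Omega\cap\{f>3-2\delta\}$ we have
\begin{equation}\label{signs}
\begin{gathered}
Dh\cdot Dh=2-2\,U\cdot W\leq0,\\
U\phi=G'(h)(U\cdot W-1)\leq0,\qquad U\psi=\beta(1-U\cdot V)\leq0 .
\end{gathered}
\end{equation}
Test \eqref{contra} with $-G'(h)\zeta\psi$, which equals $1$ on $E$. Dropping the nonpositive term $G''(h)\zeta\psi\,Dh\cdot Dh$, we get
\begin{equation}\label{test}
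c_0|E|\leq\int D\phi\cdot D(\zeta\psi)=\int\zeta'\psi\,U\phi+\int\zeta\beta\,(U-V)\phi .
\end{equation}

Put $Z=U+V$. The key identity is
\[Z\chi=(U+V)\cdot(U-V)=0,\]
which gives $Z\beta=0$. We also have $\beta\,Zf=\beta(1+U\cdot V)=2\beta-U\psi$. Since $U-V=2U-Z$ and $U\phi\leq0$,
\begin{align*}
\int\zeta\beta\,(U-V)\phi&\leq-\int\zeta\beta\,Z\phi\\
&=-\int Z(\zeta\beta\phi)+\int\zeta'\phi\,(2\beta-U\psi)\\
&\leq C\int_F\phi-\int\zeta'\phi\,U\psi .
\end{align*}
In the last step we applied Lemma \ref{lemD}(c) to both $f$ and $w$. By \eqref{signs},
\[\zeta'(\psi\,U\phi-\phi\,U\psi)\leq-|\zeta'|\,U(\phi\psi).\]
So \eqref{test} becomes
\[c_0|E|\leq C\int_F\phi-\int U\big(|\zeta'|\phi\psi\big)+\int\phi\psi\,U|\zeta'| .\]
The middle term is at most $C\int_F\phi$ by Lemma \ref{lemD}(c). So is the last term, because $Uf=1$. Since $\phi\leq2\eta$, we conclude that $|E|\leq C\eta|F|$.
\end{proof}

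\begin{proof}[Proof of Theorem \ref{thM}]
Let $J=4N+1$, $\delta=8^{-J}/32$ and $0<\eta\leq\delta$. Let $E_0\subset S^+_\eta$ be compact; then $|f-3|\leq\delta$ and $h\leq2\eta$ on $E_0$. Apply Lemma \ref{lemE} successively with parameters $(2^{j+1}\eta,\,8^j\delta)$, $j=0,\dots,J-1$, setting $E_{j+1}=E_j^\sharp$. We obtain a compact set
\[E_J\subset J^-(E_0)\cap\{|f-3|\leq1/32\}\quad\text{with}\quad|E_0|\leq C\eta^J|E_J|,\]
where $C$ does not depend on $\eta$ or $E_0$. By \eqref{back}, $\Phi_6$ maps almost all of $E_J$ into $\cR(E_0)$. Hence $|E_0|\leq C\eta^J|\cR(E_0)|$.

By time reversal the same holds in $S^-_\eta$. Thus $m(\eta)\geq C^{-1}\eta^{-4N-1}$ for all small $\eta$, which contradicts Proposition \ref{propU}.
\end{proof}

\section{The maximum principle implies avoidance and uniqueness}\label{sec5}

Identify $M$ with $\R\times S$ by the flow of a complete timelike vector field. A smooth family $\Sigma_t$ of Cauchy hypersurfaces is then the family of graphs of a smooth function of $(x,t)$. We denote its velocity in the direction $\nu$ by $\mu$. A future unit speed geodesic normal to $\Sigma_{t_0}$ meets $\Sigma_t$, for $t$ near $t_0$, at a parameter $\sigma(t)$ which is smooth in $t$ and satisfies
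\begin{equation}\label{first}
\sigma'(t_0)=\mu .
\end{equation}

\begin{lemma}\label{lemK}
If $I$ is a compact interval of parameters and $K\subset M$ is compact, then the sets $\{(q,t):t\in I,\ q\in\Sigma_t\cap J^\pm(K)\}$ are compact.
\end{lemma}

\begin{proof}
The sets are closed, and $K$ is covered by finitely many sets $I^+(p)$. By time reversal, it suffices to show that the compact sets $C_t=J^+(p)\cap J^-(\Sigma_t)$ stay in a fixed compact set for $t$ near a given $t_0$. Let $\mathcal U$ be a relatively compact open set containing $p$ and $C_{t_0}$. The compact set $J^+(p)\cap\partial\,\mathcal U$ lies strictly above $\Sigma_{t_0}$, hence strictly above $\Sigma_t$ for $t$ near $t_0$. Every point of $C_t$ is joined to $p$ within $C_t$, so $C_t\subset\mathcal U$.
\end{proof}

The next proposition says that the distance between two moving hypersurfaces obeys the first and second order conditions for a maximum, whether or not it is attained.

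\begin{proposition}\label{propP}
Let $A_s$ and $B_t$ be smooth families of Cauchy hypersurfaces, defined in neighborhoods of $s_0$ and $t_0$, and put $\ell(s,t)=d(A_s,B_t)$. Suppose that $0<l=\ell(s_0,t_0)<\infty$, and that $\ell-\varphi$ has a local maximum at $(s_0,t_0)$, where $\varphi\in C^2$. Let $z\in C^1[0,l]$. Then there are $s_i\to s_0$, $t_i\to t_0$, and points $p_i\in A_{s_i}$, $q_i\in B_{t_i}$ with $p_i\ll q_i$, such that
\begin{gather}
\mu_A(p_i)\to-\varphi_s(s_0,t_0),\qquad\mu_B(q_i)\to\varphi_t(s_0,t_0),\label{P1}\\
\limsup_{i\to\infty}\big[z(l)^2H_B(q_i)-z(0)^2H_A(p_i)\big]\leq n\int_0^l(z'^2+kz^2).\label{P2}
\end{gather}
\end{proposition}

\begin{proof}
Put
\begin{align*}
\alpha(s)&=\varphi_s(s_0,t_0)(s-s_0)+C(s-s_0)^2,\\
\beta(t)&=\varphi_t(s_0,t_0)(t-t_0)+C(t-t_0)^2 .
\end{align*}
For $C$ large, and $s,t$ in small compact intervals $I,I'$ centered at $s_0,t_0$, we have $|\alpha|,|\beta|\leq l/4$ and
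\begin{equation}\label{strict}
l+\alpha(s)+\beta(t)-\ell(s,t)\geq(s-s_0)^2+(t-t_0)^2 .
\end{equation}
Define
\begin{align*}
P&=\{(p,-l/2-\alpha(s)):s\in I,\ p\in A_s\},\\
Q&=\{(q,\ l/2+\beta(t)):t\in I',\ q\in B_t\}.
\end{align*}
By Lemma \ref{lemK} these sets are as in Section \ref{sec3}, with $\delta_0=l/4$.

At $x\in\Omega_{\delta_0}$, the values of $f$ and $\tau$ are attained at points $p\in A_s$ and $q\in B_t$ with $p\ll x\ll q$. Since $d(p,x)+d(x,q)\leq\ell(s,t)$, \eqref{strict} gives
\begin{equation}\label{gap}
\tau(x)-f(x)\geq(s-s_0)^2+(t-t_0)^2\geq0 .
\end{equation}
At the midpoints of geodesics from $A_{s_0}$ to $B_{t_0}$ whose lengths tend to $l$, we have $f\geq-o(1)$ and $\tau\leq o(1)$. By \eqref{gap}, both tend to $0$. So Theorem \ref{thM} applies.

Let $x_i$ be the sequence it provides, with corresponding $p_i\in A_{s_i}$ and $q_i\in B_{t_i}$. By \eqref{gap}, $s_i\to s_0$ and $t_i\to t_0$. Hence $d(p_i,x_i)$ and $d(x_i,q_i)$ tend to $l/2$. The characteristic from $p_i$ to $x_i$ is normal to $A_{s_i}$. If its extension meets $A_s$ at the parameter $\sigma(s)$, the definition of $f$ shows that $\sigma+\alpha$ has a local minimum at $s_i$. By \eqref{first}, $\mu_A(p_i)=-\alpha'(s_i)$. In the same way $\mu_B(q_i)=\beta'(t_i)$. This proves \eqref{P1}.

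Apply Lemma \ref{lemS} and its time reverse to the two characteristics at $x_i$, using the two halves of $z$ linearly reparametrized. We get
\begin{align*}
z(l/2)^2\,\Box f(x_i)&\leq z(0)^2H_A(p_i)+n\int_0^{l/2}(z'^2+kz^2)+o(1),\\
-z(l/2)^2\,\Box\tau(x_i)&\leq-z(l)^2H_B(q_i)+n\int_{l/2}^{l}(z'^2+kz^2)+o(1).
\end{align*}
Adding these and using $\limsup\Box(\tau-f)(x_i)\leq0$, we obtain \eqref{P2}.
\end{proof}

We also need to know that a flow cannot jump at spatial infinity.

\begin{lemma}\label{lemB}
Let $\Sigma_t$ be a flow. Let $y$ be positive and continuous on $[s,T)$, and $C^1$ on $(s,T)$ with
\[y'>\frac ny+nk_+y-\inf\cH .\]
Then $d(\Sigma_s,\Sigma_t)\leq y(t)$ for $s\leq t<T$. Consequently, for all $s,t\in[0,T)$,
\begin{equation}\label{holder}
d(\Sigma_s,\Sigma_t)^2\leq e^{C|t-s|}-1,\qquad C=C(n,k,\sup|\cH|).
\end{equation}
\end{lemma}

\begin{proof}
Fix $p\in\Sigma_s$, and suppose that $d(p,\Sigma_t)\geq y(t)$ for some $t$. By Lemma \ref{lemK} there is a first such $t$, and $t>s$. The distance is attained by a geodesic normal to $\Sigma_t$ at some point $q$. For $t'$ slightly less than $t$, this geodesic meets $\Sigma_{t'}$ at distance less than $y(t')$ from $p$. So its length is $y(t)$, and \eqref{first} gives $(H-\cH)(q)\geq y'(t)$. This contradicts \eqref{hawk}.

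For $t\geq s$, \eqref{holder} follows by taking $y^2=(1+\e)e^{C(t-s)}-1$ and letting $\e\to0$. The case $t\leq s$ follows by reversing the time orientation of $M$, which replaces $H$ and $\cH$ by their negatives.
\end{proof}

For Cauchy hypersurfaces we have $d(A,B)\leq d(A,\Sigma)+d(\Sigma,B)$. To see this, extend a timelike curve from $A$ to $B$, if necessary, until it meets $\Sigma$. Together with \eqref{holder}, this shows that for two flows the function $d(\Sigma_s,\Sigma'_t)$ is finite and continuous as soon as it is finite at one point. The same holds if one flow is replaced by a fixed Cauchy hypersurface.

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\ell(s,t)=d(\Sigma_s,\Sigma'_t)$. We may assume $\ell(0,0)<\infty$, so that $\ell$ is continuous. If \eqref{contr} fails at $t_1$, choose $T'\in(t_1,T)$ and $\e>0$ with
\[m_*:=e^{-nkt_1}\ell(t_1,t_1)-\frac\e{T'-t_1}>\ell(0,0).\]
We double the time variable, as in the theory of viscosity solutions \cite{CIL}. The function
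\[e^{-nkt}\ell(s,t)-\frac\e{T'-t}-j(t-s)^2\]
attains a maximum $m_j\geq m_*$ over $[0,T']\times[0,T')$, at a point $(s_j,t_j)$. As $j\to\infty$, we have $t_j-s_j\to0$, and $t_j$ stays away from $T'$. The points do not accumulate at $(0,0)$, because $m_*>\ell(0,0)$. Fix $j$ so large that $(s_j,t_j)$ is an interior point. There $l=\ell(s_j,t_j)>0$, and
\[\varphi(s,t)=e^{nkt}\Big(m_j+\frac\e{T'-t}+j(t-s)^2\Big)\]
touches $\ell$ from above. A direct computation gives $\varphi_s+\varphi_t>nkl$ at this point.

Apply Proposition \ref{propP} with $z=1$. Since $p_i\ll q_i$, we have $\cH(q_i)\geq\cH(p_i)$. Therefore
\[H(q_i)-H(p_i)\geq\mu(q_i)-\mu(p_i)\longrightarrow\varphi_s+\varphi_t>nkl,\]
which contradicts \eqref{P2}. This proves \eqref{contr}. If $\Sigma_0=\Sigma_0'$, then \eqref{contr} shows that each of $\Sigma_t$, $\Sigma'_t$ lies in the causal past of the other, so they coincide.
\end{proof}

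\begin{remark}\label{rem}
Suppose $\Ric(\xi,\xi)<-nk$ for a future unit timelike vector $\xi$ at $p$. Let $A$ be a small disk in $\exp_p(\xi^\perp)$. Let $B$ be the normal graph over $A$ of height $\e\chi$, where $0\leq\chi\leq1$ has compact support and equals $1$ near $p$. For small $\e$, both are Cauchy hypersurfaces of the domain of dependence of $A$, and $d(A,B)=\e$. Moreover, $H_A(p)=0$ and
\[H_B(\exp_p\e\xi)=-\e\Ric(\xi,\xi)+O(\e^2)>nk\e .\]
Move $A$ and $B$ for a short time by mean curvature flow with their common boundary fixed. By \eqref{first}, they violate \eqref{contr}.
\end{remark}

\section{Mean curvature bounds, mean convexity and convergence}\label{sec6}

In this section $k=0$ and $\cH=c$. All the results come from comparison with Minkowski hyperboloids, whose signed radius $R=n/H$ evolves by
\begin{equation}\label{R}
R'=\frac nR-c .
\end{equation}

\begin{lemma}\label{lemC}
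In the situation of Proposition \ref{propP}, let $a>b$ and $ab>0$. Assume the following, with derivatives taken at $(s_0,t_0)$.
\begin{enumerate}
\item[(i)] Either $A_s$ is a flow and $c-\varphi_s\leq a$, or $A_s$ is independent of $s$ and has $H\leq a$.
\item[(ii)] Either $B_t$ is a flow and $c+\varphi_t\geq b$, or $B_t$ is independent of $t$ and has $H\geq b$.
\end{enumerate}
Then $l\leq n/b-n/a$.
\end{lemma}

\begin{proof}
Take $z$ affine with $z(0)=|b|$ and $z(l)=|a|$. By \eqref{P1} and the hypotheses, $\limsup H_A(p_i)\leq a$ and $\liminf H_B(q_i)\geq b$. So \eqref{P2} gives $ab(a-b)\leq n(a-b)^2/l$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By time reversal it suffices to prove the upper bound. If $H_+$ is finite, we may assume $H_+>c$ and $H_+\neq0$, by continuous dependence in \eqref{ode}. Then $\theta=\theta_+$ is strictly decreasing and never vanishes. The function $R=n/\theta$ solves \eqref{R}, that is, $R'=\theta-c>0$. Let $\ell(s,t)=d(\Sigma_s,\Sigma_t)$. We claim that
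\begin{equation}\label{two}
\ell(s,t)\leq R(t)-R(s),\qquad0\leq s\leq t<T .
\end{equation}
Fix $T'<T$ and $\e>0$. It suffices to show that $\ell\leq\varphi$ for $0\leq s\leq t<T'$, where
\[\varphi(s,t)=R(t)-R(s)+\frac\e{T'-t}.\]

First let $s=0$. If $H_+=\infty$, then $R(0)=0$ and we apply Lemma \ref{lemB} with $y=R+\e'$, $\e'\to0$. If $H_+<\infty$, suppose that $\ell(0,\cdot)-\varphi(0,\cdot)$ has a positive maximum. It is attained at some $t\in(0,T')$. Lemma \ref{lemC}, with $A_s\equiv\Sigma_0$, $a=\theta(0)$ and $b=\theta(t)$, gives $\ell(0,t)\leq R(t)-R(0)$. This is a contradiction.

Now suppose that $\ell-\varphi$ has a positive maximum on $\{0\leq s\leq t<T'\}$. It is attained at a point with $0<s<t$. There $c-\varphi_s=\theta(s)$ and $c+\varphi_t\geq\theta(t)$, so Lemma \ref{lemC} gives $\ell(s,t)\leq R(t)-R(s)$. This contradiction proves \eqref{two}.

Finally, let $s>0$. The normal geodesic from a point of $\Sigma_s$ meets $\Sigma_t$, for $t$ slightly larger than $s$, at a parameter $\sigma(t)\leq R(t)-R(s)$. By \eqref{first}, $H-c\leq R'(s)=\theta(s)-c$. When $c=0$ and $H_\pm=\pm\infty$, the solutions of \eqref{ode} are $\pm\sqrt{n/(2t)}$.
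\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $H_\pm=\pm\infty$ and $c\geq0$, we have $\theta_-(t)\to0$ and $\theta_+(t)\to c$ as $t\to\infty$. Applying Theorem \ref{thB} from earlier and earlier initial times gives $0\leq H\leq c$.

If $H=c+\bar g(K,\nu)$ on a Cauchy hypersurface, its images under the flow of $-K$ have normal velocity $\bar g(K,\nu)=H-c$. So they form a flow defined for all $t\in\R$.

An entire spacelike graph in Minkowski space with $|x|-|u(x)|\to\infty$ is a Cauchy hypersurface, and \eqref{sol} is the case $K=\partial/\partial x_{n+1}$. The inequality $H\geq0$ then reads $|Du|^2\leq1-c^{-2}$, so Theorem \ref{thSX} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By \eqref{hawk} we have $d(\Sigma_0,\Sigma)\leq n/c$, and $d(\Sigma,\Sigma_0)$ is finite if $\inf_{\Sigma_0}H>0$. Let $R_\pm$ be the solutions of \eqref{R}, positive for $t>0$, with $R_-(0)=0$ and $R_+(0)=n/c+d(\Sigma,\Sigma_0)+1$. Then $R_-<n/c<R_+$. The derivative of $n/R-c$ at $R=n/c$ is $-c^2/n$, so $|R_\pm(t)-n/c|\leq Ce^{-c^2t/n}$. It therefore suffices to show that
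\[d(\Sigma,\Sigma_t)\leq R_+(t)-\frac nc,\qquad d(\Sigma_s,\Sigma)\leq\frac nc-R_-(s).\]
Both inequalities hold initially.

If the first fails, then for suitable $T'<T$ and $\e>0$ the function
\[d(\Sigma,\Sigma_t)-R_+(t)+\frac nc-\frac\e{T'-t}\]
has a positive maximum at some $t\in(0,T')$. This contradicts Lemma \ref{lemC} with $A_s\equiv\Sigma$, $a=c$ and $b=n/R_+(t)$.

If the second fails, then in the same way
\[d(\Sigma_s,\Sigma)-\frac nc+R_-(s)-\frac\e{T'-s}\]
has a positive maximum at some $s\in(0,T')$. This contradicts Lemma \ref{lemC} with $B_t\equiv\Sigma$, $a=n/R_-(s)$ and $b=c$.
\end{proof}

\end{document}
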